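\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\textnormal{SL}}
\newcommand{\TILE}{\textnormal{\textbf{SL}}_{\mathbf{2}}}
\newcommand{\PATHS}{\mathscr{P}}
\newcommand{\M}{\mathbf{M}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\bf\large A short proof of the classification of tame $\TILE$-tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Short proved that tame $\SL_2$-tilings, up to sign, correspond bijectively to pairs of bi-infinite paths in the Farey graph, up to the action of $\SL_2(\Z)$. We give a self-contained proof that needs neither linear recurrences nor transfer matrices. It rests on one observation: each corner of a three-by-three block of a tiling has cofactor $1$, so a tame tiling is determined by two adjacent rows and two adjacent columns. The same argument classifies tame $\SL_k$-tilings over any commutative ring.
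\end{abstract}

\section{Introduction}\label{sec1}

Frieze patterns were introduced by Coxeter \cite{Co1971}, and those with positive integer entries were matched with triangulated polygons by Conway and Coxeter \cite{CoCo1973}. Imposing the rule that defines a frieze on the whole plane, rather than on a strip, leads to the $\SL_2$-tilings of Assem, Reutenauer and Smith \cite{AsReSm2010}. Building on work of Morier-Genoud, Ovsienko and Tabachnikov \cite{MoOvTa2015}, Short \cite{Sh2023} classified the tame tilings by pairs of paths in the Farey graph, and he obtained classifications of positive tilings and of several kinds of friezes by restricting that one correspondence. Our purpose is to simplify the proof of his theorem.

By a \emph{block} of a matrix we mean a submatrix formed from consecutive rows and consecutive columns.

\begin{definition}
An integer matrix $\M=(m_{i,j})_{i,j\in\Z}$ is an \emph{$\SL_2$-tiling} if all its $2\times2$ blocks have determinant $1$. It is \emph{tame} if, in addition, all its $3\times3$ blocks have determinant $0$. The \emph{cross} of $\M$ consists of rows $0$ and $1$ together with columns $0$ and $1$.
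\end{definition}

Figure~\ref{fig1} gives an example. We write $\TILE$ for the set of pairs $\pm\M$ of tame $\SL_2$-tilings.

\begin{figure}[ht]
\[
\begin{array}{rr|rr|rr}
12 & 19 & \mathbf{7} & \mathbf{2} & -3 & -8\\
5 & 8 & \mathbf{3} & \mathbf{1} & -1 & -3\\ \hline
\mathbf{3} & \mathbf{5} & \mathbf{2} & \mathbf{1} & \mathbf{0} & \mathbf{-1}\\
\mathbf{1} & \mathbf{2} & \mathbf{1} & \mathbf{1} & \mathbf{1} & \mathbf{1}\\ \hline
-2 & -3 & \mathbf{-1} & \mathbf{0} & 1 & 2\\
3 & 4 & \mathbf{1} & \mathbf{-1} & -3 & -5
\end{array}
\]
\caption{Part of a tame $\SL_2$-tiling, with its cross in bold}
\label{fig1}
\end{figure}

For vectors $x=(a,b)$ and $y=(c,d)$ in $\Z^2$, let
\[
[x,y]=ad-bc.
\]
Each point of $\mathbb{Q}\cup\{\infty\}$ has the form $a/b$ for exactly two coprime pairs $\pm(a,b)$, where $\infty=1/0$. The \emph{Farey graph} has these points as its vertices, and it joins the vertices represented by $x$ and $y$ when $[x,y]=\pm1$. The linear action of $\SL_2(\Z)$ on $\Z^2$ satisfies $[Ax,Ay]=[x,y]$, so it induces an action on the graph, which is the usual one by M\"obius transformations. Let $\PATHS$ be the set of \emph{bi-infinite paths}, meaning sequences $(v_i)_{i\in\Z}$ of vertices in which each term is joined to the next.

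\begin{definition}
A \emph{lift} of the path $(v_i)$ is a sequence of vectors $x_i\in\Z^2$ such that $x_i$ represents $v_i$ and $[x_i,x_{i+1}]=1$, for all $i\in\Z$.
\end{definition}

Every path has exactly two lifts, each the negative of the other, because the choice of sign at $v_0$ forces the signs at the remaining vertices one after another. Conversely, any sequence in $\Z^2$ with $[x_i,x_{i+1}]=1$ for all $i$ consists of coprime pairs, and so it is a lift of a path.

Given paths $\gamma$ and $\delta$ with lifts $(x_i)$ and $(y_j)$, let $\Phi$ send the $\SL_2(\Z)$-orbit of $(\gamma,\delta)$ to $\pm\M$, where
\[
m_{i,j}=[x_i,y_j].
\]
For instance, the entries of Figure~\ref{fig1} come from paths whose vertices with indices $-2,\dots,3$ are $\tfrac72,3,2,1,\infty,-1$ and $\tfrac12,\tfrac13,0,\infty,2,\tfrac32$. The following is \cite[Theorem~1.1]{Sh2023}.

\begin{theorem}[Short]\label{thm1}
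The map $\Phi\colon(\PATHS\times\PATHS)/\SL_2(\Z)\longrightarrow\TILE$ is well defined and bijective.
\end{theorem}

The proof in \cite{Sh2023} begins by quoting the fact that tameness is equivalent to the existence of integers $r_i$ and $s_j$ with
\begin{equation}\label{eqn1}
m_{i-1,j}+m_{i+1,j}=r_im_{i,j}\quad\text{and}\quad m_{i,j-1}+m_{i,j+1}=s_jm_{i,j},
\end{equation}
for all $i$ and $j$. It then derives a similar recurrence for paths, multiplies transfer matrices to obtain a formula for $m_{i,j}$, defines a candidate inverse of $\Phi$, and computes both composites. The coefficients in \eqref{eqn1} are those by which Bergeron and Reutenauer had earlier parametrised tame tilings \cite[Proposition~3]{BeRe2010}. Those authors define tameness as having rank $2$, and use a separate lemma to pass from vanishing determinants of blocks to the rank.

Theorem~\ref{thm1} has since been extended to the Eisenstein integers \cite{FeKaSeTu2023}, to commutative rings \cite{ShVaZa2023}, to $\SL_k$-tilings \cite{PeSe2025}, and to tilings whose $2\times2$ blocks have determinant $N$ \cite{KaShVaZa2026}. The treatment of rings first establishes \eqref{eqn1}, using Dodgson condensation \cite[Theorem~6.1]{ShVaZa2023}, and the treatment of $\SL_k$-tilings uses transfer matrices and Pl\"ucker friezes.

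Our proof omits the step of extracting linear relations from a tame tiling. Instead we fit a pair of paths to the cross alone, which can be done in just one way up to $\SL_2(\Z)$ and does not involve tameness. These paths produce a second tame tiling with the same cross, and a single $3\times3$ block shows that there can be no first place at which the two tilings differ. This takes the place of all three lemmas in the original proof, including the one quoted there, and of the calculation of the composites. Nothing is assumed beyond the product rule and the cofactor expansion for determinants.

The ingredients have precedents. The paths that we attach to a tiling are the same as Short's, and the formula for $\Phi$ goes back, apart from signs, to \cite{MoOvTa2015}. That a tame tiling is determined by a small set of its entries is a theme of \cite{BeRe2010}, and determination by the cross is a consequence of the formula for $m_{i,j}$ that Short deduces from \eqref{eqn1}. Filling in an array one entry at a time is also a familiar device for friezes; see \cite[Lemma~2.7]{Ei2026} for a recent instance. The contribution here is to prove determination by the cross first, directly from the definition, and to see that the theorem needs nothing more.

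The argument never divides and never treats zero entries separately, so it applies more widely. Let $R$ be a commutative ring with identity, and let $k\geq2$. A \emph{tame $\SL_k$-tiling} over $R$ is a matrix $(m_{i,j})_{i,j\in\Z}$ over $R$ whose $k\times k$ blocks have determinant $1$ and whose $(k+1)\times(k+1)$ blocks have determinant $0$. Call a bi-infinite sequence of row vectors or of column vectors in $R^k$ \emph{unimodular} if any $k$ consecutive terms form a matrix of determinant $1$, and let $\PATHS_k(R)$ be the set of unimodular sequences of column vectors.

\begin{theorem}\label{thm2}
The formula $m_{i,j}=\det(x_i,\dots,x_{i+k-2},y_j)$ defines a bijection from the set of orbits $(\PATHS_k(R)\times\PATHS_k(R))/\SL_k(R)$ to the set of tame $\SL_k$-tilings over $R$.
\end{theorem}

The case $k=2$ is due to Short, van Son and Zabolotskii \cite{ShVaZa2023}, and the case $R=\Z$ to Peterson and Serhiyenko \cite[Theorem~1.1]{PeSe2025}. Section~\ref{sec2} contains the whole proof of Theorem~\ref{thm1}, and Section~\ref{sec3} adapts it to Theorem~\ref{thm2}.

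\section{Tame tilings}\label{sec2}

The proof of Theorem~\ref{thm1} requires one lemma.

\begin{lemma}\label{lem1}
Tame $\SL_2$-tilings $\M$ and $\M'$ with the same cross are equal.
\end{lemma}

\begin{proof}
Suppose not, and among the positions $(i,j)$ with $m_{i,j}\neq m'_{i,j}$ choose one nearest to the centre $(\tfrac12,\tfrac12)$ of the cross. Then $i,j\notin\{0,1\}$. Take the $3\times3$ block that has $(i,j)$ as a corner and extends towards the centre: its rows are $i-2,i-1,i$ if $i\geq2$ and $i,i+1,i+2$ if $i\leq-1$, and likewise for its columns. The other eight positions of the block are strictly nearer to the centre, so $\M$ and $\M'$ agree there. The cofactor of the corner is the determinant of a $2\times2$ block, which is $1$. Hence the determinants of this $3\times3$ block in $\M$ and in $\M'$ differ by $m_{i,j}-m'_{i,j}$. But both are $0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
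For any vectors $x_i=(a_i,b_i)$ and $y_j=(c_j,d_j)$, the matrix $([x_i,y_j])$ is the product of the matrix with rows $(a_i,b_i)$ and the matrix with columns $(d_j,-c_j)^T$. Therefore its $3\times3$ blocks have determinant $0$, and
\begin{equation}\label{eqn2}
\det\begin{pmatrix}[x_i,y_j]&[x_i,y_{j+1}]\\ [x_{i+1},y_j]&[x_{i+1},y_{j+1}]\end{pmatrix}=[x_i,x_{i+1}]\,[y_j,y_{j+1}].
\end{equation}
So a pair of lifts gives a tame tiling. Negating either lift negates the tiling, and applying an element of $\SL_2(\Z)$ to both leaves it unchanged. Thus $\Phi$ is well defined.

To see that $\Phi$ is surjective, let $\M$ be a tame tiling. Put $x_i=(m_{i,0},m_{i,1})$, so that $[x_i,x_{i+1}]=1$. For each $j$, the linear system
\begin{equation}\label{eqn3}
[x_0,y_j]=m_{0,j},\qquad [x_1,y_j]=m_{1,j}
\end{equation}
has determinant $[x_0,x_1]=1$, so it has a unique solution $y_j\in\Z^2$. Equation~\eqref{eqn2} with $i=0$ gives $[y_j,y_{j+1}]=1$. Hence $(x_i)$ and $(y_j)$ are lifts of paths, and $([x_i,y_j])$ is a tame tiling that agrees with $\M$ in rows $0$ and $1$. Next, the identities
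\begin{equation}\label{eqn4}
[(a,b),(0,1)]=a,\qquad [(a,b),(-1,0)]=b
\end{equation}
show that the solutions of \eqref{eqn3} for $j=0,1$ are $y_0=(0,1)$ and $y_1=(-1,0)$, and then that the two tilings agree in columns $0$ and $1$. By Lemma~\ref{lem1}, they are equal.

To see that $\Phi$ is injective, take any orbit that maps to $\pm\M$, and represent it by lifts $(x_i')$ and $(y_j')$. After negating $(x_i')$ if necessary, we have $[x_i',y_j']=m_{i,j}$. Since $[y_0',y_1']=1$, we can apply an element of $\SL_2(\Z)$ to arrange that $y_0'=(0,1)$ and $y_1'=(-1,0)$. Now \eqref{eqn4} gives $x_i'=(m_{i,0},m_{i,1})=x_i$. Consequently $y_j'$ solves \eqref{eqn3}, so $y_j'=y_j$. The orbit is therefore the one constructed above.
\end{proof}

\section{Tame $\SL_k$-tilings over commutative rings}\label{sec3}

We prove Theorem~\ref{thm2} in two steps. The first repeats Section~\ref{sec2}, and the second is a change of coordinates.

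Consider pairs of unimodular sequences $(f_i)$ of rows and $(y_j)$ of columns, on which $A\in\SL_k(R)$ acts by $f_i\mapsto f_iA^{-1}$ and $y_j\mapsto Ay_j$. We claim that the formula $m_{i,j}=f_iy_j$ gives a bijection from the orbits of such pairs to the tame $\SL_k$-tilings. The matrix $(f_iy_j)$ depends only on the orbit, and its $k\times k$ blocks have determinant $1$. Each $(k+1)\times(k+1)$ block is the product of a $(k+1)\times k$ matrix and a $k\times(k+1)$ matrix, so it has determinant $0$, as one sees by padding the factors with zeros to make them square.

Now let $\M$ be a tame $\SL_k$-tiling, and let $B$ be its block with rows and columns $0,\dots,k-1$. Each orbit contains a pair for which $(y_0,\dots,y_{k-1})$ is the identity matrix. If such a pair gives $\M$, then necessarily
\[
f_i=(m_{i,0},\dots,m_{i,k-1})\quad\text{and}\quad y_j=B^{-1}(m_{0,j},\dots,m_{k-1,j})^T,
\]
so at most one orbit gives $\M$. Conversely, these formulas define unimodular sequences, and the tame tiling $(f_iy_j)$ agrees with $\M$ in rows $0,\dots,k-1$ and in columns $0,\dots,k-1$. Suppose that the two tilings differ, and choose a position $(i,j)$ of disagreement nearest to $(\tfrac{k-1}2,\tfrac{k-1}2)$. In the $(k+1)\times(k+1)$ block with corner $(i,j)$ that extends towards this point, all other positions are strictly nearer, and the corner has cofactor $\pm1$. The determinants of this block in the two tilings therefore differ, although both are $0$. This contradiction proves the claim.

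It remains to exchange the rows $f_i$ for columns $x_n$. Consider the conditions
\begin{equation}\label{eqn5}
f_ix_i=\dots=f_ix_{i+k-2}=0,\qquad f_ix_{i+k-1}=1,\qquad\text{for } i\in\Z.
\end{equation}
If $(x_n)$ is unimodular, then they prescribe each $f_i$ on a basis, and their unique solution is given by $f_iy=\det(x_i,\dots,x_{i+k-2},y)$. If instead $(f_i)$ is unimodular, then they prescribe $f_{n-k+1}x_n,\dots,f_nx_n$ for each $n$, so they have a unique solution $(x_n)$. Moreover, whenever \eqref{eqn5} holds, the matrix with rows $f_i,\dots,f_{i+k-1}$ times the matrix with columns $x_{i+k-1},\dots,x_{i+2k-2}$ is upper triangular with diagonal entries $1$. Hence one sequence is unimodular if and only if the other is. It follows that \eqref{eqn5} defines a bijection between unimodular sequences of columns and unimodular sequences of rows. This bijection respects the action of $\SL_k(R)$, because $(f_iA^{-1})(Ax_n)=f_ix_n$. Combining it with the claim gives Theorem~\ref{thm2}.

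\end{document}
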